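# Incentive Compatible Cake Cutting for All but a Few Players

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic incentive-compatible mechanism that divides an entire cake among $n\ge 21$ players so that all but at most seven of them value every piece at exactly $1/n$. The valuations may be any step functions with rational breakpoints, with no bound on their complexity. For arbitrary densities the same holds up to any prescribed error. The construction goes through a hat-guessing game. The same method derandomizes every incentive-compatible mechanism, at the cost of a constant factor and two players, and shows that the deterministic price of truthfulness is $\Theta(1/\sqrt n)$.

## 1 Introduction

Cake cutting asks how to share a divisible good among players who disagree about which parts of it are valuable. Fair divisions always exist. There is even a *perfect* one, in which every player values each of the $n$ pieces at exactly $1/n$ [13]. But valuations are private, so one wants a rule that is *incentive-compatible*: no player can gain by misreporting.

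Randomization solves this problem: compute a perfect division and hand out its pieces at random [11,18]. Deterministic fair mechanisms are known for restricted valuations, such as those that are uniform on a desired set [5,11] or monotone [10]. For two players with uniform valuations, Maya and Nisan [16] determined what efficient mechanisms can achieve, including the fraction of the optimal welfare that they can guarantee, the "price of truthfulness".

Chen, Lai, Parkes and Procaccia [11] asked whether deterministic fair mechanisms exist for general piecewise constant valuations. The answers have been negative. Impossibility was first proved under additional requirements, such as efficiency or connected pieces [3,4,17], and for query protocols [9]. Bu, Song and Tao [10] then showed that no deterministic incentive-compatible mechanism guarantees both of two players even a $0.975$ fraction of their proportional share.

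We show that the difficulty can be confined to a constant number of players, however many players there are and whatever their valuations. Call a valuation a *step valuation* if its density is piecewise constant with rational breakpoints. Call a mechanism *impartial* if no player's piece depends on her own report. An impartial mechanism is incentive-compatible.

**Theorem 1 (Perfect Division).** *For every $n\ge21$ and $\delta>0$ there is a deterministic impartial mechanism that allocates the entire cake and has the following property. On every profile of densities, all but at most seven players value each of the $n$ pieces within $\delta$ of $1/n$. Those among them who have step valuations value each piece at exactly $1/n$.*

For step valuations, all but seven players therefore receive their proportional share and envy no one. If a small part of the cake may be discarded, two exceptions suffice.

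**Theorem 2 (Two Exceptions).** *For every $n\ge3$ and $\delta>0$ there are a deterministic impartial mechanism and a number $s\ge 1/(n+13)$ with the following property. On every profile, all but at most two players value each of the $n$ pieces within $\delta$ of $s$, and at exactly $s$ if they have step valuations. No deterministic impartial mechanism guarantees a positive value to all but one player.*

To see the obstacle, suppose that we knew a grid on which all densities are constant. We could then split every cell equally. The grid, however, must be learned from the reports, and a player who reports too coarse a grid can profit from where the cuts fall. We therefore cut each player's piece on grids learned from the *other* players. Different players now use different grids, and their pieces must still be disjoint. As a tool for this we introduce a finite "hat model", in which the reports of the others serve as a player's random bits.

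The method also applies to mechanisms in which a player's report does affect her piece.

**Theorem 3 (Derandomization).** *Let $G$ be a randomized incentive-compatible mechanism for $n\ge3$ players with step valuations. There is a deterministic incentive-compatible mechanism that, on every profile of step valuations, gives all but at most two players exactly $1/16$ of their expected value under $G$.*

Applied to the Partial Allocation mechanism of Cole, Gkatzelis and Goel [12], this gives all but two players a constant fraction of their value in the allocation of maximum Nash welfare. It also yields a result with no exceptions. A dictatorship guarantees only a $1/n$ fraction of the optimal welfare, but deterministic mechanisms can match randomized ones up to a constant.

**Theorem 4 (Price of Truthfulness).** *For $n\ge3$ players with step valuations, some deterministic incentive-compatible mechanism always achieves at least a $1/(226\sqrt n)$ fraction of the optimal welfare. No incentive-compatible mechanism, even a randomized one, guarantees more than $3/\lfloor\sqrt n\rfloor$.*

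The new part of Theorem 4 is the deterministic mechanism. Upper bounds of this kind are known for divisible items [14], and we include a short proof.

The idea of derandomizing a mechanism through a hat puzzle is due to Aggarwal et al. [1], who used it for digital goods auctions; see also [7]. There the supply is unlimited, whereas here no point may be given out twice. Impartial rules have been studied for selecting winners [2,15], and our hat strategies are rules of that kind.

We do not settle whether *every* player can be guaranteed a constant fraction of her proportional share, a question left open in [10]. An exceptional player may receive nothing of value. Our mechanisms make finitely many cuts, but we make no attempt to keep their number small.

Section 2 defines the models and Section 3 constructs the hat strategies. Section 4 turns them into mechanisms and proves Theorems 1–3. Section 5 proves Theorem 4.

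## 2 Models

### 2.1 The General Model

The cake is $[0,1)$ and the players are $1,\dots,n$. We write $|S|$ for Lebesgue measure and ignore null sets.

**Definition 1.** A *valuation* is given by a density $f\ge0$ with $\int f=1$, and assigns to a set $S$ the value $V_f(S)=\int_S f$. It is a *step valuation* if $f$ is constant on each of finitely many intervals with rational endpoints that partition the cake. The values of $f$ may be arbitrary nonnegative reals.

**Definition 2.** A *deterministic mechanism* maps each profile $(f_1,\dots,f_n)$ to disjoint pieces $C_1,\dots,C_n$, each a finite union of intervals. It is *incentive-compatible* if for all $i$, all profiles and all reports $w$,
$$V_{f_i}\big(C_i(f_i,f_{-i})\big)\ge V_{f_i}\big(C_i(w,f_{-i})\big).$$
It is *impartial* if $C_i(w,f_{-i})$ does not depend on $w$.

### 2.2 The Hat Model

In the hat model, $m\ge3$ players stand in a line, and each wears a hat from a finite set $\Omega$. A player does not know her own hat or her place in the line. She sees only the first two of the other players.

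**Definition 3.** The *view* of player $i$ is the ordered pair formed by the first two players in the line other than $i$. A *strategy* specifies whether a player *claims*, as a function of her name, her view, and the hats of the two players in her view.

If the line begins $a,b,c$, then only three views occur:

- player $a$ has the view $(b,c)$;
- player $b$ has the view $(a,c)$;
- every other player, including $c$, has the view $(a,b)$.

**Definition 4.** A strategy has *share* $s$ if every player, in every view, claims with probability $s$ when the two hats are independent and uniform. It is *exclusive* if two players never both claim. It is *separating* if two players with different views never both claim. The last two conditions must hold for every line and every assignment of hats.

### 2.3 Randomized Mechanisms

Expected values depend only on the probability $x_i(t)$ that player $i$ receives the point $t$.

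**Definition 5.** A *fractional allocation* consists of measurable functions $x_1,\dots,x_n\ge0$ with $\sum_i x_i\le1$. We write $V_f(x_i)=\int f x_i$. A *randomized mechanism* maps profiles to fractional allocations. It is incentive-compatible if the inequality of Definition 2 holds with $x_i$ in place of $C_i$.

### 2.4 The Price of Truthfulness

**Definition 6.** The *welfare* of an allocation is the sum of the players' values for their own shares. The *competitive ratio* of a mechanism is the infimum, over profiles, of its welfare divided by the optimal welfare. The *price of truthfulness* is the supremum of the competitive ratios of incentive-compatible mechanisms.

## 3 The Hat Model

### 3.1 An Exclusive Strategy

An exclusive strategy for $m$ players has share at most $1/m$. We come very close to this.

**Theorem 5.** *Let $h\ge2$ and $3\le m\le 2h+1$. There is an exclusive strategy for $m$ players with share $s_h=(h-1)^2/(2h^3)$. Equivalently,*
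$$\frac1{s_h}=2h+4+\frac6{h-1}+\frac2{(h-1)^2}.\tag{1}$$

The first hat in a view will nominate two players, and the second hat will choose between them.

Identify the players with distinct residues modulo $2h+1$. For distinct residues $p,q$ there is exactly one way to write $q=p\pm d$ with $1\le d\le h$. We call $d$ their *distance*.

The hat of player $p$ is a triple $(z_p^+,z_p^-,\beta_p)$, with $z_p^+,z_p^-\in\{1,\dots,h\}$ and $\beta_p\in\{+,-\}$. The *nominees* of $p$ are the residues $p+z_p^+$ and $p-z_p^-$.

Suppose player $i$ has the view $(a,b)$, and let $d$ be the distance between $a$ and $b$. She claims if all of the following hold:

- **(C1)** $i=a+\beta_b\, z_a^{\beta_b}$;
- **(C2)** $z_a^{-\beta_b}\ne d$;
- **(C3)** $a$ is not a nominee of $b$.

**Lemma 1.** *This strategy has share $s_h$.*

*Proof.* Condition (C1) prescribes the sign $\beta_b$ and one of the two numbers on the hat of $a$, so it has probability $1/(2h)$. Given (C1), condition (C2) excludes one value of the other number on the hat of $a$. Condition (C3) excludes one value of one number on the hat of $b$. These four coordinates are independent, so the probability of a claim is $\frac1{2h}(1-\frac1h)^2=s_h$. ∎

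**Lemma 2.** *This strategy is exclusive.*

*Proof.* Let the line begin $a,b,c$. The players other than $a$ and $b$ all have the view $(a,b)$, so at most one of them satisfies (C1).

Suppose that such a player $i$ claims. One nominee of $a$ is $i\ne b$, and by (C2) the other is not $b$ either. Player $b$ has the view $(a,c)$ and is not a nominee of $a$, so she fails (C1). Player $a$ has the view $(b,c)$ and, by (C3), is not a nominee of $b$, so she also fails (C1).

It remains to rule out that $a$ and $b$ both claim. Both use the sign $\beta=\beta_c$, so (C1) would give $a=b+\beta z_b^\beta$ and $b=a+\beta z_a^\beta$. Then $z_a^\beta+z_b^\beta\equiv0\pmod{2h+1}$. This is impossible, since the sum lies between $2$ and $2h$. ∎

The two lemmas prove Theorem 5. The best possible share is in fact $1/(m+\Theta(1))$, as the next proposition shows.

**Proposition 1.** *Every exclusive strategy for $m\ge3$ players has share at most $1/(m+1)$.*

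*Proof.* Let the share be $s>0$, and fix a line beginning $a,b,c$. The pairs of hats on which $a$ claims have a projection onto the hat of $b$ and a projection onto the hat of $c$. Let their probabilities be $\alpha_1$ and $\gamma_1$. Similarly, project the pairs on which $b$ claims onto the hats of $a$ and $c$, obtaining $\alpha_2$ and $\gamma_2$.

We have $s\le\alpha_1\gamma_1$ and $s\le\alpha_2\gamma_2$. By exclusivity the two projections onto the hat of $c$ are disjoint, so $\gamma_1+\gamma_2\le1$. Hence $\alpha_1+\alpha_2\ge s(1/\gamma_1+1/\gamma_2)\ge4s$.

The other $m-2$ players do not see the hat of $c$. So none of them can claim when the hat of $b$ lies in the projection measured by $\alpha_1$, or the hat of $a$ lies in the one measured by $\alpha_2$. Therefore
$$(m-2)s\le(1-\alpha_1)(1-\alpha_2)\le(1-2s)^2.$$
If $1/(m+1)<s\le 1/m$, this gives $(m-2)(m+1)<(m-1)^2$, which is false for $m\ge3$. ∎

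### 3.2 A Separating Strategy

**Lemma 3.** *For every $m\ge3$ there is a separating strategy with share $1/16$.*

*Proof.* The hat of player $p$ is an arbitrary set $H_p$ of players. Player $i$ with the view $(a,b)$ claims if
$$i\in H_a,\qquad b\notin H_a,\qquad i\in H_b,\qquad a\notin H_b.$$
These are four independent events of probability $1/2$.

Let the line begin $a,b,c$. A claim by a player with the view $(a,b)$ requires $b\notin H_a$ and $a\notin H_b$. A claim by $a$ requires $a\in H_b$ and $b\notin H_c$. A claim by $b$ requires $b\in H_a$ and $b\in H_c$. Any two of these three requirements contradict each other. ∎

## 4 Reductions

### 4.1 From the Hat Model to the General Model

Fix $\delta>0$ and a strategy with hat set $\Omega$ and share $s$. We play the hat game at every point of the cake. The line will be the same at all points, while the hats will vary.

Let $N_0=1$ and $N_{k+1}=(k+1)|\Omega|^nN_k$. The *$k$-cells* are the intervals $[j/N_k,(j+1)/N_k)$. Let $E_kf$ be the function obtained by averaging $f$ over each $k$-cell.

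Since $k!$ divides $N_k$, a step valuation satisfies $f=E_kf$ for all large $k$. Since the cells shrink, $E_kf\to f$ in $L^1$ for every density. So the following number is well defined.

**Definition 7.** The *level* $\ell(f)$ of a step valuation is the least $k$ with $f=E_kf$. The level of any other density is the least $k$ with $\int|f-E_kf|\le\delta$.

Say that a set $B$ *has density $r$ at level $k$* if $|B\cap J|=r|J|$ for every $k$-cell $J$. It then has density $r$ at all lower levels as well.

**Lemma 4.** *If $B$ has density $r$ at level $k$ and $\ell(f)\le k$, then $|V_f(B)-r|\le\delta$. If $f$ is a step valuation, then $V_f(B)=r$.*

*Proof.* Let $g=E_{\ell(f)}f$. Then $\int_Bg=r\int g=r$, so $V_f(B)-r=\int_B(f-g)$. ∎

Next we define the hats. Divide each $k$-cell into $|\Omega|^n$ equal intervals, and label them by the elements of $\Omega^n$ in a fixed order. Let $\omega_{k,p}(t)$ be the $p$-th coordinate of the label at $t$. This function is constant on $(k+1)$-cells.

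**Lemma 5.** *If $t$ is uniform in a $k$-cell, then the variables $\omega_{k',p}(t)$, for $k'\ge k$ and $1\le p\le n$, are independent and uniform on $\Omega$.*

*Proof.* On each $k'$-cell, the labels from stages before $k'$ are constant, and the label from stage $k'$ is uniform on $\Omega^n$. The coordinates of a uniform element of $\Omega^n$ are independent. ∎

Given the reports, write $\ell_p=\ell(f_p)$. Line up the players in order of decreasing level, breaking ties by name. At the point $t$, player $p$ wears the hat $\omega_{\ell_p,p}(t)$. Let $R_i$ be the set of points at which player $i$ claims.

**Lemma 6.** *The set $R_i$ does not depend on the report of $i$. If her view is $(a,b)$, then $R_i$ is a union of $(\ell_a+1)$-cells and has density $s$ at level $\ell_b$.*

*Proof.* Her report affects neither the order of the other players nor their hats. Since $\ell_a\ge\ell_b$, both hats that she sees are constant on $(\ell_a+1)$-cells. By Lemma 5 they are independent and uniform on each $\ell_b$-cell. ∎

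**Definition 8.** Let $k^*$ be the level of the third player in the line. A player is *safe* if her level is at most $k^*$.

All players in the line except possibly the first two are safe. Every view consists of two of the first three players, so every $R_i$ has density $s$ at level $k^*$.

**Proof of Theorem 2.** Use the strategy of Theorem 5 with $m=n$ and $h=\max\{2,\lfloor n/2\rfloor\}$. Give $R_i$ to player $i$. The pieces are disjoint because the strategy is exclusive, and the mechanism is impartial by Lemma 6. By Lemma 4, every safe player values every piece within $\delta$ of $s_h$, and at exactly $s_h$ if she has a step valuation. By (1), $1/s_h\le 2h+12\le n+13$.

For the last statement, take any impartial mechanism and fix the reports of players $3,\dots,n$. Let $B_1(g)$ be the piece of player 1 when player 2 reports $g$. Let $B_2(f)$ be the piece of player 2 when player 1 reports $f$. Then $B_1(g)\cap B_2(f)=\emptyset$ for all $f$ and $g$.

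Suppose that $B_1(g_0)$ and $B_2(f_0)$ have positive length for some $g_0,f_0$. Let $f$ be uniform on a rational interval inside $B_2(f_0)$, and let $g$ be uniform on a rational interval inside $B_1(g_0)$. On the profile with reports $f$ and $g$, both players receive value zero.

Otherwise we may assume that $B_2(f)$ is always null, so player 2 always receives value zero. If some $B_1(g)$ misses an interval, let $f$ be uniform on a rational interval inside it. Then player 1 also receives value zero. If not, player 1 receives the whole cake, and player 3 receives value zero. ∎

### 4.2 Allocating the Entire Cake

By Proposition 1, the hat game always leaves some of the cake unclaimed. We keep a few players out of the game and let them share what is left.

**Proof of Theorem 1.** Let $h=\lfloor(n-5)/2\rfloor\ge8$ and $m=2h+1$. Then $n-m\in\{4,5\}$. By (1),
$$\frac1{s_h}\le2h+4+\frac67+\frac2{49}<2h+5\le n,$$
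so $2h^3<n(h-1)^2$.

Only players $1,\dots,m$ stand in the line, and the other reports are ignored. To each hat of Theorem 5 add two more coordinates,
$$\tau\in\{1,\dots,n(h-1)^2\},\qquad \sigma\in\{m+1,\dots,n\},$$
and carry out the construction of Section 4.1 with this larger hat set. Allocate each point as follows.

1. A player $i\le m$ receives the point if (C1)–(C3) hold for her and the first hat in her view has $\tau\le2h^3$.
2. If no such player exists, the point goes to the player named by the coordinate $\sigma$ of the first hat in the line.

By Lemma 2, every point is allocated exactly once. The mechanism is impartial for the first $m$ players by Lemma 6, and for the others because their reports are ignored.

Consider a $k^*$-cell. By Lemma 5, the first three hats in the line are independent and uniform on it. Each player $i\le m$ therefore receives the fraction
$$s_h\cdot\frac{2h^3}{n(h-1)^2}=\frac1n$$
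of the cell, and step 2 applies on a fraction $(n-m)/n$. Whether step 2 applies is determined by coordinates other than $\sigma$, so it is independent of $\sigma$. Hence each of the last $n-m$ players also receives a fraction $1/n$.

Thus all $n$ pieces have density $1/n$ at level $k^*$, and Lemma 4 gives the conclusion for every player of level at most $k^*$. The remaining players are among the first two in the line and the at most five outside it. ∎

**Remark 1.** Exact proportionality does not require step valuations. Omit the condition on $\tau$ and take $\delta<s_h-1/n$. Every safe player in the line then receives value more than $1/n$, for arbitrary densities. There are again at most seven exceptions.

**Remark 2.** In the mechanism of Theorem 2, safety does not depend on names. If the valuations are drawn from any exchangeable distribution, unknown to the mechanism, then each player is safe with probability at least $1-2/n$.

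### 4.3 From Randomized to Deterministic Mechanisms

This subsection proves Theorem 3. All valuations are now step valuations.

Apply Section 4.1 to the separating strategy of Lemma 3, with all $n$ players in the line. Players with the same view will run $G$ inside the regions that they claim. The first two players may be able to exploit the way we realize its fractions. We let them do so, since their regions meet no one else's.

Fix a player $i$ and the reports $f_{-i}$, and let her view be $(a,b)$. An *option* is a pair of functions $0\le\lambda\le\mu\le1$ that are constant on $\ell_b$-cells. It determines the piece $P_i(\lambda,\mu)$, consisting of those $t\in R_i$ whose relative position within their $(\ell_a+1)$-cell lies in $[\lambda(t),\mu(t))$. This is a finite union of intervals, and its value under any fixed valuation is continuous in $(\lambda,\mu)$.

For each possible report $w$ of player $i$, let $x^w=G(w,f_{-i})$, and define an option by
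$$\lambda^w=\sum_{j<i}E_{\ell_b}x^w_j,\qquad \mu^w=\lambda^w+E_{\ell_b}x^w_i.$$
The *menu* $M_i$ is the closure of the set of all these options. It is a compact subset of a finite-dimensional space. Both $M_i$ and the map $P_i$ depend only on $f_{-i}$.

The deterministic mechanism is as follows.

- A safe player $i$ receives $P_i(\lambda^{f_i},\mu^{f_i})$.
- Any other player $i$ receives the piece of an option in $M_i$ that maximizes her reported value. Ties are broken lexicographically.

**Lemma 7.** *If $\ell(f)\le\ell_b$, then for every report $w$,*
$$V_f\big(P_i(\lambda^w,\mu^w)\big)=\tfrac1{16}V_f(x_i^w).$$

*Proof.* The functions $f$, $\lambda^w$ and $\mu^w$ are constant on $\ell_b$-cells. By Lemma 6, $R_i$ is a union of $(\ell_a+1)$-cells and has density $1/16$ at level $\ell_b$. So the left side equals
$$\int_{R_i}f\,(\mu^w-\lambda^w)=\frac1{16}\int f\,E_{\ell_b}x_i^w=\frac1{16}\int f\,x_i^w.\qquad∎$$

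**Lemma 8.** *The pieces are disjoint.*

*Proof.* Each piece lies in its owner's region $R_i$, and players with different views have disjoint regions. The only players who share a view are those after the first two in the line. They are all safe, and they all use the same fractional allocation $G(f_1,\dots,f_n)$ and the same two grids. Within each cell of the finer grid they are assigned disjoint intervals of relative positions. ∎

**Lemma 9.** *The mechanism is incentive-compatible.*

*Proof.* Whatever player $i$ reports, she receives the piece of an option in $M_i$. It therefore suffices to show that the truth gives her a best option.

If she is not safe when reporting truthfully, this holds by construction. If she is safe, then $\ell(f_i)\le k^*\le\ell_b$. By Lemma 7 and the incentive compatibility of $G$, the option for $w=f_i$ is at least as good for her as the option for any other $w$. By continuity it is best in all of $M_i$. ∎

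By Lemma 7, every safe player receives exactly $1/16$ of her value under $G$. At most two players are not safe, which completes the proof of Theorem 3.

## 5 The Price of Truthfulness

Fix a profile of step valuations and write $V_i=V_{f_i}$. Let $x^*$ be a fractional allocation maximizing the Nash welfare $\prod_iV_i(x_i)$, and let $u_i=V_i(x_i^*)$. A maximizer exists, because averaging over a common grid reduces the problem to finitely many variables. The maximum is positive, as equal division shows.

The derivative of $\sum_i\log V_i(x_i)$ at $x^*$, in the direction of any fractional allocation $y$, is nonpositive. This says that
$$\sum_i\frac{V_i(y_i)}{u_i}\le n.\tag{2}$$
Taking $y$ to give everything to player $i$ shows that $u_i\ge1/n$.

We use the following result of Cole, Gkatzelis and Goel [12], which was carried over to cakes in [6]. Its proof is recalled in the appendix.

**Lemma 10.** *There is a randomized incentive-compatible mechanism for step valuations that gives every player $i$ value at least $u_i/e$.*

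Theorem 3 now gives the following.

**Corollary 1.** *For $n\ge3$ there is a deterministic incentive-compatible mechanism for step valuations in which all but at most two players $i$ receive value at least $u_i/(16e)$.*

Maximizing Nash welfare is known to lose a factor $O(\sqrt n)$ of the optimal welfare [8]. We need this bound to survive the loss of two players.

**Proof of Theorem 4.** Use the mechanism of Corollary 1. Let $A$ be a set of $n-2$ players covered by its guarantee, and let $W=\sum_{i\in A}u_i$. The mechanism has welfare at least $W/(16e)$, and $W\ge(n-2)/n\ge1/3$.

Let $v_i\le1$ be the value of player $i$ in an allocation of optimal welfare. By the Cauchy–Schwarz inequality and (2),
$$\Big(\sum_{i\in A}v_i\Big)^2\le\Big(\sum_{i\in A}\frac{v_i}{u_i}\Big)\Big(\sum_{i\in A}v_iu_i\Big)\le nW.$$
Since $W\ge1/3$ and $n\ge3$, the optimal welfare is at most
$$2+\sqrt{nW}\le6W+\sqrt{3n}\,W\le3\sqrt{3n}\,W.$$
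The competitive ratio is therefore at least $1/(48\sqrt3\,e\sqrt n)>1/(226\sqrt n)$.

For the upper bound, take any randomized incentive-compatible mechanism and let $k=\lfloor\sqrt n\rfloor$. Choose a uniformly random sequence of $k$ distinct players. The $r$-th of them is uniform on $[(r-1)/k,r/k)$, and every other player is uniform on the whole cake. The optimal welfare is at least $k$.

Fix $r$ and condition on the other $k-1$ chosen players. If the remaining $n-k+1$ players all reported the uniform valuation, a random one of them would receive expected length at most $1/(n-k+1)$. By incentive compatibility for the uniform valuation, she receives no more length when she reports the $r$-th interval instead. So the $r$-th chosen player has expected value at most $k/(n-k+1)$.

The players who were not chosen have total value at most $1$. Hence on some profile the welfare is at most
$$1+\frac{k^2}{n-k+1}\le3,$$
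and the competitive ratio is at most $3/k$. ∎

## A The Partial Allocation Mechanism

**Proof of Lemma 10** (following [12]). Let $D_i$ be the maximum of $\prod_{j\ne i}V_j(y_j)$ over fractional allocations $y$. It is positive and does not depend on the report of $i$. The mechanism gives player $i$ the share $\varphi_ix_i^*$, where
$$\varphi_i=\frac{\prod_{j\ne i}u_j}{D_i}\le1.$$

Suppose that a misreport by player $i$ leads the mechanism to use the allocation $\hat x$ in place of $x^*$. Her true value is then
$$\frac{\prod_jV_j(\hat x_j)}{D_i}\le\frac{\prod_ju_j}{D_i}=\varphi_iu_i,$$
so she does not gain.

Finally, let $y$ attain $D_i$. By (2) and the inequality of arithmetic and geometric means,
$$\frac1{\varphi_i}=\prod_{j\ne i}\frac{V_j(y_j)}{u_j}\le\Big(\frac n{n-1}\Big)^{n-1}<e.\qquad∎$$
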